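\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\normal}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Stably unbounded groups without quasimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burago, Ivanov and Polterovich asked for a perfect group that has vanishing stable commutator length and carries a stably unbounded conjugation-invariant norm. The examples known so far are not finitely generated. We construct one that is two-generated, simple and uniformly perfect, and we show that every countable normed group embeds in such a group without any element getting shorter. We also construct a CAT(0) group with an element that is undistorted in the bi-invariant word metric, but on which all homogeneous quasimorphisms vanish. Both results rest on lifting theorems that apply to all equations of genus zero at once.
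\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{norm} on a group $G$ is a symmetric subadditive function $\nu\colon G\to[0,\infty)$ that vanishes exactly at the identity. In this paper all norms are invariant under conjugation. Familiar examples are the commutator length $\cl$ on a perfect group and Hofer's norm on a group of Hamiltonian diffeomorphisms. If $S$ generates $G$, there is also the \emph{word norm} $\norm{g}_S$, the least number of conjugates of elements of $S^{\pm1}$ with product $g$. A norm is \emph{stably unbounded} if it grows linearly along the powers of some element. When $S$ is finite, every norm is bounded above by a multiple of $\norm{\cdot}_S$, and an element is called \emph{undistorted} if $\norm{g^n}_S$ grows linearly in $n$.

The usual way to prove that an element is undistorted is to find a homogeneous quasimorphism that does not vanish on it. By Bavard duality \cite{Bav}, a perfect group has a non-zero homogeneous quasimorphism if and only if its stable commutator length is not identically zero. Burago, Ivanov and Polterovich \cite{BIP} asked whether a perfect group with vanishing stable commutator length can carry a stably unbounded norm. Examples were found among groups of infinite braids by Brandenbursky and K\k{e}dra \cite{BK} and by Kimura \cite{Kim}, and among groups of symplectomorphisms of $\R^{2n}$ by Kawasaki \cite{Kaw}.

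In these groups every finitely generated subgroup commutes with one of its conjugates. This is what kills the quasimorphisms, and it also rules out finite generation. Finitely generated groups with vanishing stable commutator length and an \emph{unbounded} norm were constructed by Muranov \cite{Mur10}. To our knowledge, however, no finitely generated group was known to contain even one undistorted element that escapes all homogeneous quasimorphisms. We solve the problem of Burago, Ivanov and Polterovich for finitely generated groups.

\begin{theo}\label{intro:simple}
There exists a two-generated simple group that contains an undistorted element and in which every element is a product of $30$ commutators. In particular, its word norm is stably unbounded, its stable commutator length vanishes, and all its quasimorphisms are bounded.
\end{theo}

This is the case $A=\Z$ of an embedding theorem. It shows that uniform perfection puts no upper bound on the growth of the word norm along a subgroup.

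\begin{theo}\label{intro:embedding}
Let $A$ be a non-trivial countable group with a norm $\nu$. Then $A$ embeds in a simple group $G=\langle a,b\rangle$ such that every element of $G$ is a product of $30$ commutators and
\[
\norm{h}_{\{a,b\}}\geq \nu(h)\qquad\text{for all } h\in A.
\]
If $A$ is finitely generated and $\nu$ is the word norm of a finite generating set, then the embedding is bi-Lipschitz.
\end{theo}

The group $G$ is given by infinitely many relations. For finitely presented groups, the known results point in the opposite direction. Brandenbursky, Gal, K\k{e}dra and Marcinkowski \cite{BGKM} say that a group satisfies the \emph{bq-dichotomy} if each of its cyclic subgroups is either bounded in the word norm or detected by a homogeneous quasimorphism. They establish this for many classes, including hyperbolic groups, Coxeter groups and right-angled Artin groups. We show that it does not extend to all non-positively curved groups.

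\begin{theo}\label{intro:cat0}
There exist a torsion-free CAT(0) group $T$, a finite generating set $S$ and an element $g\in T$ such that
\[
\norm{g^n}_S\geq |n| \qquad\text{and}\qquad \cl(g^n)\leq 657\qquad\text{for all } n\in\Z.
\]
Thus $g$ is undistorted, and every homogeneous quasimorphism on $T$ vanishes on $g$.
\end{theo}

The group $T$ is an explicit graph of free abelian groups. Combining the two constructions gives a finitely presented perfect group with such an element (Corollary~\ref{res:perfect}).

\medskip

Our strategy comes from the work of Coulon, Fournier-Facio and Ho on Tarski monsters \cite{CFH}. They prove that the solutions of a fixed finite system of equations lift through suitable small cancellation quotients of a torsion-free hyperbolic group. One can therefore keep imposing relations while making sure that prescribed systems stay unsolvable. An inequality $\norm{g^n}_S>k$ says that certain equations are unsolvable, so it can be protected in this way. Linear growth, on the other hand, consists of infinitely many such inequalities, all of which have to survive the very first relation. A theorem about one system at a time does not give this, and indeed the groups of \cite{CFH} can be chosen to have no stably unbounded norm.

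The equations that define the word norm have unbounded size, but they all have genus zero. Those that define commutator length have positive genus. So we look for relations of large genus through which all equations of genus zero lift, up to an error that is linear in their coefficients. For small cancellation relations this is Theorem~\ref{res:lifting}. It is proved directly and does not use the results of \cite{CFH}. For the group $T$, the corresponding statement is about graphs.

Let $\Theta$ be a graph and $\beta$ a function from its vertices to $[-1,1]$. Define a graph $\Theta_\beta$ as follows. A vertex is a pair $(v,y)$, where $v$ is a vertex of $\Theta$ and $y$ is a function from the edges at $v$ to $[-1,1]$ with sum $\beta(v)$. Two vertices $(v,y)$ and $(v',y')$ are adjacent if $e=vv'$ is an edge of $\Theta$ and $y(e)=y'(e)$. Forgetting $y$ gives a morphism $\Theta_\beta\to\Theta$.

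\begin{theo}\label{intro:graphs}
If $\Theta$ is $9$-regular and has girth at least $6$, then every morphism from a finite planar graph to $\Theta$ lifts to $\Theta_\beta$.
\end{theo}

Planarity is essential. If $\Theta$ is finite and bipartite, and $\beta$ has different sums on the two parts, then the identity of $\Theta$ does not lift.

\medskip

Several other ingredients have a history. Relators made of a short arbitrary word and a long small cancellation word, and the idea of estimating all cells of a diagram together, are due to Muranov \cite{Mur05,Mur10}. The graph $\Theta_\beta$ is a real version of the construction of Cai, F\"urer and Immerman \cite{CFI}. The group $E$ of Section~\ref{sec:cat0} is an integral version of the solution groups of Cleve, Liu and Slofstra \cite{CLS}. The role of planarity for those groups was discovered by Arkhipov \cite{Ark}, and Slofstra and Zhang \cite{SZ} used small cancellation to show that their distinguished element is non-trivial when the degree and the girth are large. What we need, and what is new in Theorem~\ref{intro:graphs}, is the uniform bound on $y$. Finally, for the ordinary word metric, undistorted central elements that escape all quasimorphisms were constructed by Frigerio and Sisto \cite{FS} and, in finitely presented groups, by Ascari and Milizia \cite{AM}. Being undistorted in the bi-invariant metric is a stronger requirement.

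\begin{rema}
We do not obtain a finitely presented group with a stably unbounded norm and no unbounded quasimorphism at all. The group $T$ maps onto a non-abelian free group, so it has many quasimorphisms; they merely vanish on $g$.
\end{rema}

\paragraph*{Outline.}
Section~\ref{sec:planar} translates equations of genus zero into pictures on the sphere. In Section~\ref{sec:lifting} we prove the lifting theorem for small cancellation relations, and in Section~\ref{sec:simple} we deduce Theorems~\ref{intro:simple} and~\ref{intro:embedding}. Section~\ref{sec:graphs} contains the proof of Theorem~\ref{intro:graphs}, which is applied to finitely presented groups in Section~\ref{sec:cat0}.

\paragraph*{Conventions.}
We write $[x,y]=xyx^{-1}y^{-1}$. Words need not be reduced, and $|w|$ is the number of letters of $w$. A morphism of graphs sends vertices to vertices and edges to edges. A cycle in a graph has no repeated vertex.

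\section{Planar equations}\label{sec:planar}

In this section we recall why commutators obstruct quasimorphisms, and we set up the pictures that are used in both constructions.

\subsection{Quasimorphisms}

A function $f\colon G\to\R$ is a \emph{quasimorphism} if its defect $D=\sup|f(gh)-f(g)-f(h)|$ is finite. It is \emph{homogeneous} if $f(g^n)=nf(g)$ for all $g\in G$ and $n\in\Z$. Every quasimorphism is at bounded distance from a homogeneous one, and homogeneous quasimorphisms are invariant under conjugation \cite[Section~2.2]{Cal}. For homogeneous $f$ it follows that $|f|\leq D$ on commutators, so that
\[
n|f(g)|=|f(g^n)|\leq 2D\cl(g^n)\qquad\text{for } g\in[G,G] \text{ and } n\geq1.
\]
Hence $f(g)=0$ whenever $\cl(g^n)$ is bounded. In particular, if every element of $G$ is a product of a bounded number of commutators, then all quasimorphisms on $G$ are bounded.

\subsection{Pictures}

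\begin{defi}
A finite family $u_1,\dots,u_m$ of elements of a group is \emph{planar} if the equation
\[
y_1u_1y_1^{-1}\cdots y_mu_my_m^{-1}=1
\]
has a solution in that group.
\end{defi}

The order of the family is irrelevant, because $uv=v(v^{-1}uv)$. Note that $\norm{h}_S\leq k$ if and only if $h^{-1}$ and at most $k$ elements of $S^{\pm1}$ form a planar family.

Let $F$ be a free group with a fixed basis. A \emph{picture} consists of finitely many disjoint closed discs in the oriented sphere, together with finitely many disjoint arcs that meet the discs exactly in their endpoints. Each endpoint carries a letter, and the two ends of an arc carry mutually inverse letters. The \emph{label} of a disc is the cyclic word read counterclockwise around it. The following is the dual form of van Kampen's lemma.

\begin{lemm}\label{res:vk}
A family of words is planar in $F$ if and only if it is the family of labels of a picture.
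\end{lemm}

\begin{proof}
Suppose that $W=\prod y_iu_iy_i^{-1}$ is freely trivial, and write $W$ along a horizontal line in the plane. Above the line, join the letters of each $u_i$ to a disc, and join corresponding letters of $y_i$ and $y_i^{-1}$ by nested arcs passing over that disc. Below the line, join the letters in pairs by disjoint arcs, following a free reduction of $W$. Erasing the line and all closed curves leaves the required picture.

Conversely, a picture defines a map from the complement of its discs to a wedge of circles: a thin strip around each arc goes around the corresponding circle, and the rest goes to the base point. The boundary loops of a sphere with holes form a planar family in its fundamental group, and they are sent to the labels.
\end{proof}

\begin{lemm}\label{res:surgery}
Consider a picture, and let $x$ be a letter.
\begin{enumerate}
\item Suppose that an arc joins the first letters of two distinct discs with labels $xu$ and $x^{-1}u^{-1}$. Then the labels of the other discs form a planar family.
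\item Suppose that an arc joins the two displayed letters of a disc with label $xux^{-1}v$. The arc and the disc cut the sphere into two regions, one along $u$ and one along $v$. Then $u$ and the labels of the discs in the first region are the labels of a picture, and likewise for $v$ and the second region.
\end{enumerate}
\end{lemm}

\begin{proof}
For (1), fuse the two discs along the arc. The new disc has label $uu^{-1}$, which is trivial in $F$, so Lemma~\ref{res:vk} applies. For (2), enlarge the disc so that it contains the arc and one of the two regions.
\end{proof}

We will also use two consequences of the Jordan curve theorem. Two arcs from a disc to itself cannot have linked endpoints. Three arcs between two distinct discs meet them in opposite cyclic orders.

\section{Lifting planar equations}\label{sec:lifting}

Let $X$ be a countable set, and let $F$ be the free group on $X\sqcup\{a,b\}$. A solution of a planar equation in a quotient of $F$ gives a picture in which some discs are labelled by relators. These discs are the obstruction to lifting the solution. Our goal is to bound their total weight in terms of the coefficients, by an estimate that holds for all planar equations simultaneously.

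\subsection{The relators}

A \emph{long word} is a word of the form
\[
ab^{t+1}ab^{t+2}\cdots ab^{t+M}a,\qquad t\geq0,\ M\geq 1.
\]
Its \emph{syllables} are its $M$ subwords $ab^ja$, and their inverses are the syllables of the inverse word. Two consecutive syllables share one letter.

We consider sequences of words $r_1,r_2,\dots$ in which each $r_n$ has one of the forms
\begin{align}
r_n&=w_n^{-1}\,[U_1,V_1]\cdots[U_{30},V_{30}],\tag{C}\\
r_n&=s_n^{-1}\,(U_1w_nU_1^{-1})\cdots(U_{30}w_nU_{30}^{-1}).\tag{N}
\end{align}
Here $w_n$ is an arbitrary word, $s_n\in\{a,b\}$, and the $U_i$ and $V_i$ are long words that depend on $n$ and have $M_n$ syllables each. We require that no exponent $j$ is used by two of these long words, whether they belong to the same relator or not.

The thirty commutators in (C), and the thirty conjugates in (N), are the \emph{blocks} of $r_n$. Each displayed occurrence of a long word or of its inverse is a \emph{side}, so $r_n$ has at most $120$ sides. The letters that lie in no side are \emph{short}, and $\sigma_n$ denotes their number. The same terms are used for $r_n^{-1}$. We assume that
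\begin{equation}\label{eq:M}
M_n\geq 5(K_n+\sigma_n)+366,
\end{equation}
where $K_n\geq0$ is a prescribed number, the \emph{weight} of $r_n$.

Consider a picture in which some discs with labels $r_n^{\pm1}$ have been designated as \emph{cells}. The \emph{rank} of such a cell $\Pi$ is $n(\Pi)=n$.

\begin{defi}
A \emph{dipole} is a pair of cells with labels $r_n$ and $r_n^{-1}$, with an arc joining a letter of one to the corresponding letter of the other. A block $U_iw_n^{\pm1}U_i^{-1}$ of a cell of type (N) is \emph{pinched} if an arc joins a letter of its side $U_i$ to the corresponding letter of its side $U_i^{-1}$. The picture is \emph{reduced} if it has no dipole and each cell of type (N) has at most $16$ pinched blocks.
\end{defi}

\subsection{The lifting theorem}

\begin{theo}\label{res:lifting}
Consider a reduced picture, and let $k$ be the total number of letters $a^{\pm1},b^{\pm1}$ on the discs that are not cells. Then
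\[
\sum_{\Pi}K_{n(\Pi)}\leq k,
\]
where the sum runs over all cells.
\end{theo}

We fix such a picture for the rest of this section, and let $N$ be the number of its cells. A syllable of a side is \emph{intact} if the arcs leaving it end at consecutive letters of a single side, in reverse order. These letters then spell the inverse syllable. The other syllables are \emph{broken}. We count the broken syllables in two ways.

\begin{lemm}\label{res:upper}
There are at most $5k+\sum_\Pi(5\sigma_{n(\Pi)}+366)$ broken syllables.
\end{lemm}

\begin{proof}
Call a letter of a side \emph{loose} if its arc does not end on a side. The other end of such an arc is a short letter or lies on a disc that is not a cell. So the number $\ell$ of loose letters satisfies
\begin{equation}\label{eq:loose}
\ell\leq k+\sum_\Pi\sigma_{n(\Pi)}.
\end{equation}

Let $\Delta$ be the graph in the sphere whose vertices are the cells and whose edges are the arcs with both ends on sides. It may have loops and multiple edges. A \emph{corner} is a gap between two consecutive edge ends around a vertex. It is \emph{clean} if these ends are consecutive letters of one side, and \emph{dirty} otherwise. Every dirty corner contains a loose letter or the gap that follows the last letter of a side. Hence the number $d$ of dirty corners is at most $\ell+120N$.

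By a \emph{face} we mean a face of a connected component of $\Delta$ with at least one edge, this component being considered alone in the sphere. Each corner belongs to one face, and we write $|f|$ for the number of corners of a face $f$. For a component with $V$ vertices, Euler's formula gives $\sum_f(|f|-2)=2V-4$. So if $d_1$ faces have a single corner, then
\[
\sum_{|f|\geq3}|f|\leq 3\sum_{|f|\geq3}(|f|-2)\leq 6N+3d_1 .
\]
A face with a single corner is bounded by a loop, whose ends carry inverse letters. That corner is dirty, since no side contains two inverse letters. Let $d_2$ be the number of faces with one clean and one dirty corner, so that $d_1+d_2\leq d$.

Call a clean corner \emph{regular} if its face has exactly two corners and both are clean. The number of clean corners that are not regular is at most
\[
6N+3d_1+d_2\leq 6N+3d\leq 3\ell+366N.
\]
The two arcs at a regular corner end at consecutive letters of one side, in reverse order. So a syllable is intact as soon as it has no loose letter and all corners between its letters are regular. A letter lies in at most two syllables, and a clean corner lies in exactly one. Thus at most $2\ell+3\ell+366N$ syllables are broken, and we conclude by \eqref{eq:loose}.
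\end{proof}

\beg{lemm}\label{res:lower}
There are at least $\sum_\Pi M_{n(\Pi)}$ broken syllables.
\end{lemm}

\begin{proof}
Fix $n$, and let $N_n$ be the number of cells of rank $n$. It suffices to find $N_n$ sides on these cells that contain no intact syllable.

Consider an intact syllable on a cell of rank $n$. Its exponent determines the long word and the position within it. So its arcs join corresponding letters of two mutually inverse sides, on cells of rank $n$, in blocks with the same index. If these cells had mutually inverse labels, they would form a dipole. Hence they have the same label, and they may or may not coincide.

Say that a block is \emph{shared} if it has an intact syllable whose arcs lead to a different cell. Form the simple graph on the cells of rank $n$ in which two cells are adjacent if they are joined by the arcs of an intact syllable. This graph is planar, so it has at most $3N_n$ edges. Two adjacent cells have the same label, so their blocks come in the same cyclic order. They cannot be joined in this way through three different blocks, since the three arcs would have to meet them in opposite cyclic orders. Each edge therefore accounts for at most two shared blocks on each of its ends, and there are at most $12N_n$ shared blocks in total.

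Now take a block that is not shared. If the cell has type (C) and all four sides of the block contain an intact syllable, then one arc joins $U_i$ to $U_i^{-1}$ and another joins $V_i$ to $V_i^{-1}$, within this cell. Their endpoints are linked, which is impossible. If the cell has type (N) and a side of the block contains an intact syllable, then the block is pinched. There are at most $16N_n$ pinched blocks. So in both cases at least $(30-12-16)N_n\geq N_n$ blocks have a side without intact syllables.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{res:lifting}]
By Lemmas~\ref{res:upper} and~\ref{res:lower}, we have $\sum_\Pi(M_{n(\Pi)}-5\sigma_{n(\Pi)}-366)\leq5k$. By \eqref{eq:M}, the left-hand side is at least $5\sum_\Pi K_{n(\Pi)}$.
\end{proof}

\section{Applications: simple groups}\label{sec:simple}

We now prove Theorem~\ref{intro:embedding}. Relators of type (C) will make the group uniformly perfect, and relators of type (N) will make it simple. The weights are chosen so that Theorem~\ref{res:lifting} bounds the loss in norm caused by using these relators.

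\subsection{Construction of the group}\label{sec:construction}

Fix a presentation $A=\langle X\mid\mathcal R\rangle$ with $X$ countable. Let $F$ be the free group on $X\sqcup\{a,b\}$, and let $\rho\colon F\to A$ be the morphism that extends the projection and kills $a$ and $b$. A \emph{task} is either a non-empty word $w$ in the generators of $F$, or a pair $(w,s)$ where $w$ is such a word and $s\in\{a,b\}$. We enumerate all tasks, and write $w_n$ for the word in the $n$-th one.

Suppose that $r_1,\dots,r_{n-1}$ have been defined, and put
\[
G_{n-1}=F/\normal{\mathcal R,r_1,\dots,r_{n-1}}.
\]
If the $n$-th task is a pair $(w_n,s_n)$ and $w_n\neq1$ in $G_{n-1}$, then $r_n$ will have type (N). In all other cases it will have type (C). The number $\sigma_n$ and the element $\rho(r_n)$ do not depend on the long words, so they are already determined. Choose an integer $K_n$ such that
\begin{equation}\label{eq:K}
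K_n\geq\nu(\rho(r_n))\qquad\text{and}\qquad K_n>\max\{|w_1|,\dots,|w_n|\}.
\end{equation}
Then choose $M_n$ satisfying \eqref{eq:M}, and long words whose exponents are all distinct and have not been used before. This defines $r_n$. We set
\[
G=F/\normal{\mathcal R,r_1,r_2,\dots}.
\]

By the relators of type (C), every element of $G$ is a product of $30$ commutators of words in $a$ and $b$. In particular, $a$ and $b$ generate $G$. We write $\norm{\cdot}$ for the word norm of $G$ with respect to $\{a,b\}$.

The pictures below have one distinguished disc, the \emph{base}. The other discs are cells, discs labelled by elements of $\mathcal R^{\pm1}$, and \emph{holes}, which are labelled by a single letter $a^{\pm1}$ or $b^{\pm1}$. By Lemma~\ref{res:vk}, a word $w$ satisfies $\norm w\leq k$ if and only if there is such a picture with base $w^{-1}$ and at most $k$ holes.

If a block is pinched, we choose one arc that pinches it. Among the two regions of Lemma~\ref{res:surgery}(2), the one along the subword $w_n^{\pm1}$ is the \emph{inside} of the block. The word read along it is conjugate to $w_n^{\pm1}$ in $F$. Different blocks of one cell have disjoint insides, so at most one of them contains the base.

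\subsection{Control of the norm}

The first step is to check that the relators of type (N) do not make the group collapse.

\begin{lemm}\label{res:nontrivial}
If $r_n$ has type \textup{(N)}, then $w_n\neq1$ in $G$.
\end{lemm}

\begin{proof}
Suppose otherwise. Then there is a picture without holes whose base is labelled $w_n^{-1}$, for some $n$ such that $r_n$ has type (N). We choose $n$ and the picture so that the number of cells is minimal. By Lemmas~\ref{res:surgery}(1) and~\ref{res:vk}, there is no dipole.

Suppose that a cell of type (N) and rank $m$ has a pinched block whose inside does not contain the base. By Lemma~\ref{res:surgery}(2), the word $w_m^{\pm1}$ and the labels of the discs inside this block form a planar family. This yields a picture with base $w_m^{-1}$, no holes and fewer cells, a contradiction. So each cell has at most one pinched block, and the picture is reduced.

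By Theorem~\ref{res:lifting}, the total weight of the cells is at most $|w_n|$. By \eqref{eq:K}, all cells then have rank less than $n$. Thus $w_n=1$ in $G_{n-1}$, contrary to the choice of the type of $r_n$.
\end{proof}

\begin{prop}\label{res:norm}
For every word $h$ in the alphabet $X^{\pm1}$, we have $\nu(\rho(h))\leq\norm h$.
\end{prop}

\begin{proof}
Let $k=\norm h$. Among the pictures with base $h^{-1}$ and $k$ holes, choose one with the least number of cells. As before, it has no dipole. We claim that it is reduced.

Consider a cell of type (N) and rank $n$. Let $J$ be the set of its pinched blocks whose inside does not contain the base. For $i\in J$, let $k_i$ be the number of holes inside the block $i$, and put $k_0=k-\sum_{i\in J}k_i$. We apply Lemma~\ref{res:surgery}(2) to each block in $J$. The insides show that
\[
\norm{w_n}\leq k_i\qquad\text{for all } i\in J.
\]
What remains is a picture with base $h^{-1}$ and $k_0$ holes, in which the label of our cell has been replaced by a word conjugate in $F$ to $r^{\pm1}$. Here $r$ is obtained from $r_n$ by deleting the blocks in $J$. Therefore
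\[
k=\norm h\leq k_0+\norm r\leq k_0+1+(30-|J|)\norm{w_n}.
\]
Together these inequalities give
\[
|J|\cdot\norm{w_n}\leq k-k_0\leq 1+(30-|J|)\norm{w_n}.
\]
By Lemma~\ref{res:nontrivial} we have $\norm{w_n}\geq1$, so $|J|\leq15$. The cell thus has at most $16$ pinched blocks, which proves the claim.

Outside the cells, the letters $a^{\pm1},b^{\pm1}$ occur only on the $k$ holes. So Theorem~\ref{res:lifting} gives $\sum_\Pi K_{n(\Pi)}\leq k$. Now the labels of the picture form a planar family in $F$, and $\rho$ kills $\mathcal R$ and the labels of the holes. Hence $\rho(h)$ is a product of conjugates of the elements $\rho(r_{n(\Pi)})^{\pm1}$, one for each cell. By \eqref{eq:K},
\[
\nu(\rho(h))\leq\sum_\Pi\nu\bigl(\rho(r_{n(\Pi)})\bigr)\leq\sum_\Pi K_{n(\Pi)}\leq k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:embedding}]
Proposition~\ref{res:norm} gives the inequality in the statement. Since $\nu$ vanishes only at the identity, the natural morphism $A\to G$ is injective. In particular, $G$ is non-trivial.

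Let $w$ be a word that is non-trivial in $G$, and hence in every $G_n$. The tasks $(w,a)$ and $(w,b)$ both give relators of type (N). So $a$ and $b$ belong to the normal closure of $w$, and $G$ is simple.

Finally, suppose that $\nu$ is the word norm of a finite generating set $S$ of $A$. Then $\norm h\leq \nu(h)\max_{s\in S}\norm s$ for all $h\in A$, so the embedding is bi-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:simple}]
Apply Theorem~\ref{intro:embedding} to $A=\Z$ with $\nu(n)=|n|$. The generator of $\Z$ is undistorted in $G$. The other assertions follow from the bound on commutator length, as explained in Section~\ref{sec:planar}.
\end{proof}

\section{Lifting planar graphs}\label{sec:graphs}

In this section we prove Theorem~\ref{intro:graphs}. We fix a $9$-regular graph $\Theta$ of girth at least $6$, and a function $\beta$ from its vertices to $[-1,1]$. Multiple edges do not affect the existence of a lift, so the planar graphs considered here are simple.

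\subsection{Walls}

Let $D$ be a finite graph with a morphism $t\colon D\to\Theta$. The \emph{type} of a vertex or an edge of $D$ is its image under $t$. Given an edge $e$ of $\Theta$, consider the subgraph of $D$ formed by all edges of type $e$ and all vertices whose type is an endpoint of $e$. Its connected components, including isolated vertices, are the \emph{walls of type $e$}. Each vertex of $D$ lies in exactly nine walls.

A lift of $t$ to $\Theta_\beta$ is the same as an assignment of values in $[-1,1]$ to the walls such that, at every vertex $p$, the nine values add up to $\beta(t(p))$. We call such an assignment a \emph{solution}. It will be built one vertex at a time, using the following observation.
\begin{itemize}
\item[$(*)$] If at most four of the walls through $p$ have been given values in $[-1,1]$, then the others can be given values in $[-1,1]$ so that the equation at $p$ holds.
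\end{itemize}
Indeed, a quantity of absolute value at most $5$ has to be divided among at least five walls.

A cycle in $D$ is \emph{flat} if its edges have at most three different types.

\begin{lemm}\label{res:order}
Suppose that $D$ is planar and has no flat cycle. Then its vertices can be ordered so that each one lies in at most three walls that contain an earlier vertex.
\end{lemm}

\begin{proof}
We show that every non-empty set $Y$ of vertices has an element that lies in at most three walls containing another element of $Y$. The order is then built from the last vertex to the first.

Suppose that $Y$ has no such element. Every wall is a tree, since there is no flat cycle. In each wall that contains at least two elements of $Y$, take the smallest subtree containing all of them. Let $D_Y$ be a connected component of the union of these subtrees, embedded in the sphere, with $V$ vertices, $E$ edges and $F$ faces. By assumption, a vertex of $D_Y$ that belongs to $Y$ has degree at least $4$. Any other vertex has degree at least $2$ in each subtree that contains it. So every vertex of $D_Y$ either has degree at least $4$, or has degree at least $2$ and all its edges have the same type.

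Call a corner of $D_Y$ a \emph{turn} if its two edges have different types, and let $\tau$ be the number of turns. Give weight $1$ to the turns and weight $2$ to the other corners. The total weight around each vertex is at least $4$. There are $2E$ corners, so $4E-\tau\geq4V$.

As no vertex has degree $1$, the boundary of each face contains a cycle. This cycle is not flat, so the boundary walk uses at least four types and makes at least four turns. Hence $\tau\geq4F$. It follows that $V-E+F\leq0$, which contradicts Euler's formula.
\end{proof}

\subsection{Removing flat cycles}

\begin{proof}[Proof of Theorem~\ref{intro:graphs}]
Let $D$ be a finite planar graph with a morphism $t\colon D\to\Theta$. We argue by induction on the total number of vertices and edges. If $D$ has no flat cycle, we go through the vertices in the order given by Lemma~\ref{res:order} and apply $(*)$ to each of them. This produces a solution.

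Otherwise, embed $D$ in the plane, and choose a flat cycle $\gamma$ such that the disc it bounds is minimal for inclusion. Let $B$ be the set of types of the vertices of $\gamma$. It is the vertex set of a connected subgraph of $\Theta$ with at most three edges. Since $\Theta$ has girth at least $6$, we have two further properties:
\begin{enumerate}
\item each vertex of $\Theta$ outside $B$ is adjacent to at most one vertex of $B$;
\item the edges of $\Theta$ with at least one endpoint in $B$ form a tree.
\end{enumerate}
Let $D_0$ be the subgraph of $D$ induced by the vertices that lie strictly inside $\gamma$ and whose type is not in $B$. By the choice of $\gamma$, it has no flat cycle.

\medskip
\emph{Case 1: $D_0$ has no edge.} Every edge in the closed disc bounded by $\gamma$ then has its type in the tree of (2). Take a face of $D$ inside $\gamma$. Its boundary contains a cycle, and this cycle is mapped into a tree. So the boundary of the face contains two distinct vertices of the same type, which are in particular not adjacent. Identify them across the face, and merge any multiple edges. We get a smaller planar graph through which $t$ factors. By induction its morphism to $\Theta$ lifts, and hence so does $t$.

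\medskip
\emph{Case 2: $D_0$ has an edge.} Let $D'$ be obtained from $D$ by deleting the edges of $D_0$. By induction, $D'$ has a solution.

Call a wall of $D$ \emph{inner} if it lies inside $\gamma$ and its type has no endpoint in $B$. A wall whose type has no endpoint in $B$ is disjoint from $\gamma$, so it lies either entirely inside or entirely outside. It follows that the inner walls are walls of $D_0$, and that every edge of $D_0$ belongs to an inner wall. The walls of $D$ that are not inner are therefore also walls of $D'$, and we keep their values. This satisfies the equations at all vertices outside $D_0$, since these vertices lie in no inner wall.

It remains to give values to the inner walls. By (1), each vertex of $D_0$ lies in at most one wall that is not inner. Go through the vertices of $D_0$ in the order given by Lemma~\ref{res:order}. When we reach a vertex, at most three of its inner walls have received a value. So at most four of its walls have a value, and $(*)$ applies. This produces a solution for $D$.
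\end{proof}

\section{Applications: finitely presented groups}\label{sec:cat0}

We now use Theorem~\ref{intro:graphs} to prove Theorem~\ref{intro:cat0}. Let $\Theta$ be the incidence graph of the projective plane over the field with eight elements. Its vertices are the $73$ points and the $73$ lines of the plane. It is connected and $9$-regular, and it has girth $6$ and $657$ edges. We fix a point $v_0$.

\subsection{Construction of the group}

For each vertex $v$ of $\Theta$, let $A_v$ be the abelian group with one generator $x_{v,e}$ for each edge $e$ at $v$, subject to the single relation
\[
\prod_{e\ni v}x_{v,e}=1\qquad\text{if } v\neq v_0,
\]
and to no relation if $v=v_0$. Thus $A_v\cong\Z^8$ for $v\neq v_0$, and $A_{v_0}\cong\Z^9$. Let $T$ be the fundamental group of the graph of groups over $\Theta$ with vertex groups $A_v$, in which the group of an edge $e=vv'$ is infinite cyclic and identifies $x_{v,e}$ with $x_{v',e}$. Let $S$ consist of the elements $x_{v,e}$ and the stable letters, and put
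\[
g=\prod_{e\ni v_0}x_{v_0,e}.
\]

\begin{lemm}\label{res:cat0}
The group $T$ is the fundamental group of a compact non-positively curved complex. In particular, it is torsion-free, finitely presented and CAT(0).
\end{lemm}

\begin{proof}
Realize $A_v$ as a Euclidean lattice in which all the $x_{v,e}$ are unit vectors. For $v\neq v_0$, use the vertices of a regular simplex centred at the origin of $\R^8$. For $v_0$, use an orthonormal basis of $\R^9$. In the corresponding flat tori, each $x_{v,e}$ is represented by a closed geodesic of length $1$. For each edge $e=vv'$, attach a flat cylinder to the geodesics of $x_{v,e}$ and $x_{v',e}$. The resulting space has fundamental group $T$, and it is non-positively curved by \cite[Proposition~II.11.13]{BH}.
\end{proof}

\begin{lemm}\label{res:cl}
For every $n\in\Z$, the element $g^n$ is a product of $657$ commutators.
\end{lemm}

\begin{proof}
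Since the vertex groups are abelian, their relations give
\[
g^n=\Bigl(\prod_{v\text{ a point}}\ \prod_{e\ni v}x_{v,e}^{\,n}\Bigr)\Bigl(\prod_{v\text{ a line}}\ \prod_{e\ni v}x_{v,e}^{-n}\Bigr).
\]
Each edge of $\Theta$ contributes two factors, and the second is conjugate to the inverse of the first. After replacing the factors by conjugates, we can reorder them so that the two factors of each edge are adjacent. Each such pair has the form $y\cdot uy^{-1}u^{-1}=[y,u]$.
\end{proof}

\subsection{Control of the norm}

Let $F$ be the free group with one generator $x_e$ for each edge of $\Theta$. For each vertex $v$, let $z_v\in F$ be the product of the nine generators $x_e$ with $e\ni v$, in some order. Let $E$ be the quotient of $F$ by the relators
\[
[x_e,x_{e'}]\quad\text{for edges } e\neq e'\text{ with a common endpoint},\qquad z_v\quad\text{for } v\neq v_0 .
\]
There is a morphism $T\to E$ that kills the stable letters and sends $x_{v,e}$ to $x_e$. It sends $g$ to $z_{v_0}$.

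\begin{prop}\label{res:undistorted}
If $z_{v_0}^n$ is a product of $k$ conjugates of elements $x_e^{\pm1}$ in $E$, then $|n|\leq k$.
\end{prop}

\begin{proof}
By Lemma~\ref{res:vk}, there is a picture with a base labelled $z_{v_0}^{-n}$, with $k$ holes labelled by single letters, and with all other discs labelled by relators of $E$ or their inverses. Each disc $p$ that is not a hole has a type $t(p)$ and a multiplicity $m_p\in\Z$, with the following property: its label only involves the letters $x_e$ with $e\ni t(p)$, and each of these nine letters has exponent sum $m_p$. Explicitly,
\begin{itemize}
\item the base has type $v_0$ and multiplicity $-n$;
\item a disc labelled $z_v^{\pm1}$ with $v\neq v_0$ has type $v$ and multiplicity $\pm1$;
\item a disc labelled $[x_e,x_{e'}]^{\pm1}$ has as type the common endpoint of $e$ and $e'$, and has multiplicity $0$.
\end{itemize}

Let $D$ be the planar graph formed by these discs and the arcs between them. Both ends of an arc labelled $x_e^{\pm1}$ lie on discs whose types are endpoints of $e$. If the two types are equal, we subdivide the arc by a new vertex whose type is the other endpoint of $e$. Then $t$ is a morphism from $D$ to $\Theta$.

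Let $\beta$ take the value $1$ at $v_0$ and the value $0$ elsewhere. By Theorem~\ref{intro:graphs}, the morphism $t$ lifts to $\Theta_\beta$. We write $(t(p),y_p)$ for the image of a vertex $p$. If two discs $p$ and $q$ are joined by an arc labelled $x_e^{\pm1}$, then $y_p(e)=y_q(e)$, whether or not the arc was subdivided. Summing over the discs that are not holes, we get
\[
-n=\sum_p m_p\,\beta(t(p))=\sum_p\ \sum_{e\ni t(p)}m_p\,y_p(e)=\sum_p\ \sum_{x_e^{\varepsilon}}\varepsilon\, y_p(e),
\]
where the last sum runs over the letters $x_e^\varepsilon$ of the label of $p$. The two ends of an arc of $D$ contribute opposite terms. The remaining terms come from the letters that are joined to a hole. There are at most $k$ of them, and each has absolute value at most $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:cat0}]
The morphism $T\to E$ sends each element of $S$ to a generator $x_e$ or to the identity. So Proposition~\ref{res:undistorted} gives $\norm{g^n}_S\geq|n|$. The other assertions are Lemmas~\ref{res:cat0} and~\ref{res:cl}.
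\end{proof}

The group $T$ has infinite abelianization. We end by using the first construction to remove it.

\begin{coro}\label{res:perfect}
There exists a two-generated, finitely presented, perfect group with an undistorted element $g$ such that $\cl(g^n)\leq657$ for all $n\in\Z$.
\end{coro}

\begin{proof}
Run the construction of Section~\ref{sec:construction} with $A=T$, with $\nu=\norm{\cdot}_S$, and with a finite presentation $\langle X\mid\mathcal R\rangle$ of $T$. For each one-letter word $w\in X\cup\{a,b\}$, take the relator of type (C) associated to the task $w$. Let $P$ be the group generated by $X\cup\{a,b\}$, subject to these finitely many relators and to $\mathcal R$. Then $P$ is finitely presented, perfect, and generated by $a$ and $b$, and there are natural morphisms $T\to P\to G$.

By the first morphism and Lemma~\ref{res:cl}, the powers of the image of $g$ in $P$ are products of $657$ commutators. By the second morphism and Proposition~\ref{res:norm}, the word norm of $g^n$ in $P$ with respect to $\{a,b\}$ is at least $\norm{g^n}_S\geq|n|$.
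\end{proof}

\end{document}
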